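\documentclass{amsart}

\title[Thurston forms and planar open books]{Thurston forms, Stein fillings, and planar open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\pg}{\Sigma}
\newcommand{\mon}{\varphi}
\newcommand{\obd}{(\Sigma,\varphi)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem*{thmA}{Theorem \ref{thm_main}}
\newtheorem*{thmB}{Theorem \ref{thm_relation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\begin{abstract}
We give a short proof of Wand's theorem that the sum of the Euler characteristic and signature takes a single value on the Stein fillings of a planar contact 3-manifold. We realize the open book as a hypersurface in a 4-manifold which submerses onto $S^2$, in such a way that Thurston's symplectic form restricts to the differential of the Thurston--Winkelnkemper contact form. This produces a symplectic cap in one step, with no handle attachment, and McDuff's theorem on ruled surfaces completes the proof. The argument covers weak fillings as well. We also give a brief proof of Wand's formula for the change of signature under a substitution in the monodromy.
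\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification. Primary 57K33, 57K43 \\
Key words and phrases: planar contact structure, Stein filling, symplectic cap, signature}

\section{Introduction}

Thurston and Winkelnkemper \cite{tw} constructed a contact structure from any open book decomposition of a 3-manifold, and Giroux \cite{gi} showed that all contact structures arise in this way. Those which arise from pages of genus zero are called \emph{planar}, and their fillings are severely constrained. Etnyre \cite{et} proved that they are negative definite, and Wendl \cite{we} that the minimal ones are Lefschetz fibrations bounded by the given open book. Combining Wendl's theorem with a study of relations in the mapping class group, Wand \cite{wand} showed that the sum $e+\sigma$ of the Euler characteristic and signature is the same for all Stein fillings. He noted that this extends to strong fillings and, through work of Niederkr\"uger and Wendl \cite{nw}, to weak ones.

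Our purpose is to give a simpler proof of this result, in its most general form:

\begin{thmA}
Any two weak symplectic fillings $X_1,X_2$ of a planar contact 3-manifold, and in particular any two Stein fillings, satisfy
$$e(X_1)+\sigma(X_1)=e(X_2)+\sigma(X_2).$$
\end{thmA}

The idea is that two classical constructions can be carried out at once. The contact form of \cite{tw} is made by adding a large multiple $K$ of a form from the base to a form on the pages, and Thurston's symplectic form on a surface bundle \cite{th} is made in the same way. We place the contact manifold $M$ in a 4-manifold which submerses onto $S^2$, and use the same $K$ for both. One side of $M$ is then a symplectic cap containing a sphere of square zero. By a theorem of McDuff \cite{mc}, the union of this cap with any filling has $e+\sigma=4$, and $e+\sigma$ is additive.

The strategy of capping off a filling and applying McDuff's theorem is Etnyre's \cite{et}, and Li, Mak and Yasui \cite{lmy} have used it to reprove Wand's theorem. The cap in that approach comes from Eliashberg's construction \cite{el}, which we are able to replace by the single formula \eqref{eq_Omega} below. Thus the proof needs neither of the two results on which earlier proofs rest, namely Wendl's theorem and Eliashberg's. It also uses no Lefschetz fibrations and no presentation of the mapping class group.

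Wand's own route passes through a formula of independent interest, which involves the signature $I(r)$ of a relator in the sense of Endo and Nagami \cite{en}. Although we do not need it, it too becomes easy when one cuts along $M$:

\begin{thmB}
Let $\lambda$ be a positive word in Dehn twists on a surface $\pg$ with boundary, of any genus, and let $\lambda'$ be obtained from it by an $r$-substitution. Then the associated Lefschetz fibrations over $D^2$ satisfy
$$\sigma(X_{\pg,\lambda'})-\sigma(X_{\pg,\lambda})=I(r).$$
\end{thmB}

The paper is arranged as follows. Section \ref{sec_obd} recalls the contact form of an open book, in the model we need. Section \ref{sec_cap} constructs the cap, and Section \ref{sec_applications} deduces the main theorem. Section \ref{sec_relation} treats relators and recovers Wand's obstruction to planarity. Section \ref{sec_comparisons} compares the argument with the earlier ones.

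\section{Symplectic fillings and open book decompositions}\label{sec_obd}

All manifolds are oriented. Contact manifolds are closed and connected, and contact structures are positive and cooriented. A \emph{weak filling} of $(M,\ker\alpha)$ is a compact connected symplectic manifold $(X,\omega)$ with $\partial X=M$ and $\alpha\wedge\omega|_M>0$. A Stein filling, or more generally a strong filling, is a weak filling, and in these cases $\omega|_M$ is exact.

We use two standard facts about gluing compact 4-manifolds along entire boundary components.

\begin{enumerate}
\item[(A)] Both $e$ and $\sigma$ are additive. For $e$ this holds because closed 3-manifolds have Euler characteristic zero, and for $\sigma$ it is Novikov additivity.
\item[(B)] Symplectic forms on the pieces, inducing the given orientations, glue to a symplectic form on the union if their restrictions to the common boundary agree. This is the neighborhood theorem for hypersurfaces (see e.g. \cite[\S 3]{el}).
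\end{enumerate}

An \emph{open book} is a pair $\obd$, where $\pg$ is a compact connected surface with non-empty boundary, and $\mon$ is a diffeomorphism of $\pg$ equal to the identity near $\partial\pg$. It \emph{supports} a contact structure on the associated 3-manifold if the latter has a contact form $\alpha$ with $\alpha>0$ on the binding and $d\alpha>0$ on the interior of each page. Any two contact structures supported by the same open book are isotopic \cite{gi}. We may therefore work with whichever model is convenient.

Embed $\pg$ in a closed connected surface $F$, and extend $\mon$ by the identity. As in \cite{tw}, choose a 1-form $\beta_0$ on $F$ with $d\beta_0>0$ on $\pg$ and $\beta_0>0$ along $\partial\pg$. Take a collar of $\partial \pg$ in $\pg$ so thin that $\mon$ is the identity on it and $\beta_0$ is positive along its parallel circles. Choose a smooth function $u:F\to(-\infty,1]$ which is negative off $\pg$, vanishes transversely along $\partial\pg$, is a non-decreasing function of the inward coordinate on the collar, and equals $1$ on the rest of $\pg$. Then $\mon$ is the identity on the open set $N=\{u<1\}$, and
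\begin{equation}\label{eq_collar}
\beta_0\wedge du\geq 0 \quad\text{on } \pg .
\end{equation}

Let $Y=F\times[0,2\pi]/(x,2\pi)\sim(\mon(x),0)$ be the mapping torus, with circle coordinate $\theta$. It contains $N\times S^1$, so we may form the 4-manifold
$$E=\big((0,\infty)\times Y\big)\cup\big(N\times\Cx\big),\qquad (\rho,x,\theta)\sim(x,\sqrt{\rho}\,e^{i\theta})\ \text{ for }x\in N .$$
The map $f=\sqrt\rho\,e^{i\theta}:E\to\Cx$ is a submersion. Its fiber over $0$ is $N$, and its other fibers are copies of $F$. We orient $E$ by the fibers and the base. The functions $\rho=|f|^2$ and $u$, and the 1-form $\kappa=\rho\,d\theta$, are smooth on all of $E$. Set
$$M=\{\rho=u\}\subset E,$$
oriented as the boundary of $\{\rho\leq u\}$. This is a regular level set of $\rho-u$, and it is the 3-manifold of the open book $\obd$. Indeed, near $B=\partial\pg\times\{0\}$ it is the product of $\partial\pg$ with a disc with coordinate $f$, while $M-B$ projects diffeomorphically onto $\{u>0\}\subset Y$, the mapping torus of $\mon$ on the interior of $\pg$.

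Finally, let $\chi:[0,2\pi]\to[0,1]$ be a smooth function equal to $0$ near $0$ and to $1$ near $2\pi$, and put
$$\beta=(1-\chi(\theta))\,\beta_0+\chi(\theta)\,\mon^*\beta_0 .$$
This is a 1-form on $Y$. It equals $\beta_0$ on $N\times S^1$, so it defines a 1-form on $E$. Moreover $d\beta$ is positive on the part $\{u\geq0\}$ of each fiber of $f$.

\begin{lem}[Thurston and Winkelnkemper]\label{lem_contact}
For all large $K$, the form $\alpha_K=(\beta+K\kappa)|_M$ defines a contact structure supported by $\obd$.
\end{lem}

\begin{proof}
On $B$ we have $\alpha_K=\beta_0>0$, and on the interior of a page $d\alpha_K=d\beta>0$. Since $\kappa\wedge d\kappa=0$,
$$\alpha_K\wedge d\alpha_K=\beta\wedge d\beta+K(\kappa\wedge d\beta+\beta\wedge d\kappa).$$
On $M-B$ the coefficient of $K$ is $(u\,d\beta+\beta_0\wedge du)\wedge d\theta$, which is positive by \eqref{eq_collar}. Along $B$ it is $\beta_0\wedge d\kappa$, which is positive because $d\kappa$ is an area form in the coordinate $f$. As $M$ is compact, the lemma follows.
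\end{proof}

\section{The cap of a planar open book}\label{sec_cap}

Suppose now that $\pg$ is planar, and take $F=S^2$. Then $\mon$ is isotopic to the identity as a diffeomorphism of $F$, so we may fix a trivialization $Y\cong S^2\times S^1$ of the bundle $Y\to S^1$. This identifies $E-f^{-1}(0)$ with $S^2\times(\Cx-\{0\})$. Adding the sphere $S=S^2\times\{\infty\}$, we obtain a submersion $f:\overline E\to\CP^1$. The \emph{cap} is the side of $M$ which contains $S$:
$$C=\{\rho\geq u\}\subset\overline E .$$
Its parts $\{\rho\geq\frac12\}$ and $\{\rho\leq\frac12\}$ are closed subsets of $S^2\times D^2$ and of $\{u\leq\frac12\}\times D^2$ respectively. So $C$ is a compact 4-manifold, with $\partial C=-M$. Being a fiber, $S$ has $S\cdot S=0$.

\begin{lem}\label{lem_cap}
The cap has the following properties.
\begin{enumerate}
\item For all large $K$, it carries a symplectic form $\Omega$, inducing its orientation, such that $\Omega|_M=d\alpha_K$ and $S$ is symplectic.
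\item It is simply connected, and contains a sphere $S'$ with $S'\cdot S=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a 2-form $\delta$ on $F$, vanishing on $\pg$, such that $d\beta_0+\delta$ is an area form. As $\delta$ is supported in $N$, it defines a closed 2-form on $Y$ and on $E$. The closed form $d\beta+\delta$ is positive on all fibers of $E$, and restricts to $d\beta$ on $M$.

On $Y\cong S^2\times S^1$ we may write $d\beta+\delta=\mu+d\gamma$, where $\mu$ is pulled back from an area form on $S^2$. Let $\psi(\rho)\in[0,1]$ be a smooth function equal to $0$ for $\rho\leq1$ and to $1$ for $\rho\geq2$, and set
$$\zeta=d\beta+\delta-d(\psi\gamma).$$
This equals $\mu$ for $\rho\geq 2$, so it extends to a closed form on $\overline E$. On each fiber it restricts to $(1-\psi)(d\beta+\delta)+\psi\mu$, which is positive.

Now let $\nu$ be an area form on $\CP^1$ which equals $d\rho\wedge d\theta$ on the unit disc. Following Thurston \cite{th}, put
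\begin{equation}\label{eq_Omega}
\Omega=\zeta+Kf^*\nu .
\end{equation}
Then $\Omega^2=\zeta^2+2K\,\zeta\wedge f^*\nu$ is positive on the compact set $C$ for large $K$, and $\Omega|_S=\mu$. Since $M\subset\{\rho\leq1\}$, we have $\Omega|_M=(d\beta+K\,d\kappa)|_M=d\alpha_K$.

(2) A point or loop in $C$ can be moved off the surface $f^{-1}(0)$, and then, by increasing $\rho$, into $\{\rho\geq2\}\cong S^2\times D^2$. So $C$ is simply connected. Next, a point $p\in F-\pg$ gives a section $\{p\}\times\{\rho\leq2\}\subset N\times\Cx$ of $f$, which lies in $C$. Since $\pi_1(S^2)=1$, this extends across $S^2\times D^2$ to a section $S'$ over all of $\CP^1$.
\end{proof}

\section{Applications}\label{sec_applications}

The one deep result we require is classical, and concerns only closed manifolds.

\begin{thm}[McDuff {\cite[Theorems 1.1 and 1.4]{mc}}; see also \cite{we_book}]\label{thm_mcduff}
Let $Z$ be a closed connected symplectic 4-manifold containing an embedded symplectic sphere $S$ with $S\cdot S=0$. Then, as an oriented manifold, $Z\cong R\,\#\,k\overline{\CP}{}^2$ for some $k\geq0$, where $R$ is an $S^2$-bundle over a closed oriented surface, and $S$ is homologous to a fiber.
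\end{thm}

Combining this with the cap, we have:

\begin{thm}\label{thm_main}
Any two weak symplectic fillings $X_1,X_2$ of a planar contact 3-manifold, and in particular any two Stein fillings, satisfy
$$e(X_1)+\sigma(X_1)=e(X_2)+\sigma(X_2).$$
\end{thm}

\begin{proof}
Fix a supporting planar open book, and a constant $K$ for which Lemmas \ref{lem_contact} and \ref{lem_cap} hold. We may take the contact manifold to be $(M,\ker\alpha)$, where $\alpha=\alpha_K$. Let $(X,\omega)$ be a weak filling, and write $\omega_M=\omega|_M$.

The form $\omega_M$ extends to a closed 2-form $\eta$ on $C$. For a Stein or strong filling one just extends a primitive. In general the obstruction lies in $H^3(C,M;\R)\cong H_1(C;\R)$, which is zero. Choose $T>0$ so large that $\eta+T\Omega$ has positive square on $C$ and is positive on $S$. On $[0,T]\times M$ we have
$$\big(\omega_M+d(t\alpha)\big)^2=2\,dt\wedge\alpha\wedge(\omega_M+t\,d\alpha)>0 .$$
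The form $\omega_M+d(t\alpha)$ restricts to $\omega_M$ at $t=0$, and to $(\eta+T\Omega)|_M$ at $t=T$. By (B), then,
$$Z=X\cup\big([0,T]\times M\big)\cup C$$
is a closed symplectic manifold, in which $S$ is a symplectic sphere of square zero.

Write $Z\cong R\,\#\,k\overline{\CP}{}^2$ as in Theorem \ref{thm_mcduff}. Since $S'\cdot S=1$, the sphere $S'$ maps to the base of $R$ with degree $\pm1$, so the base is a sphere. Hence $e(Z)=4+k$ and $\sigma(Z)=-k$. By (A),
\begin{equation}\label{eq_four}
e(X)+\sigma(X)=4-e(C)-\sigma(C),
\end{equation}
and the right side does not depend on $X$.
\end{proof}

\begin{remark}
The common value is $1-b_1(M)$. Indeed, as $C$ is simply connected with connected boundary, we have $b_1(C)=b_3(C)=0$, and the intersection form of $C$ has nullity $b_2^0(C)=b_1(M)$. If a filling exists then $b_2^+(C)=1$, because $S$ and $S'$ span an indefinite plane and $b_2^+(Z)=1$. Thus $e(C)+\sigma(C)=1+2b_2^+(C)+b_2^0(C)=3+b_1(M)$, and we apply \eqref{eq_four}.
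\end{remark}

\section{Relators as obstructions to planarity}\label{sec_relation}

We return to a page $\pg$ of arbitrary genus, embedded in a closed surface $F$. Let $\F$ be the free group on the isotopy classes of simple closed curves in $\pg$. Reading each curve as a positive Dehn twist, a word $w\in\F$ determines a mapping class $\overline w$ of $\pg$ relative to its boundary, and hence one of $F$. We write $n(w)$ for the total exponent of $w$, and call $w$ a \emph{relator} if $\overline w$ is trivial on $\pg$. If $\lambda_1,\dots,\lambda_4$ are positive words and $r=\lambda_1^{-1}\lambda_2$ is a relator, the passage from $\lambda=\lambda_3\lambda_1\lambda_4$ to $\lambda'=\lambda_3\lambda_2\lambda_4$ is an \emph{$r$-substitution}.

A positive word $\lambda$ lists the vanishing cycles of Lefschetz fibrations $X_{\pg,\lambda}$ and $X_{F,\lambda}$ over $D^2$, with fibers $\pg$ and $F$. The first has Euler characteristic $e(\pg)+n(\lambda)$, and is a strong filling of the contact structure supported by $(\pg,\overline\lambda)$ (see e.g. \cite[Lecture 5]{we_lectures}). If $\lambda$ is a single curve, then $\sigma(X_{F,\lambda})$ is $-1$ if the curve separates $F$, and $0$ otherwise \cite{oz}.

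Meyer's cocycle $\tau$ on the mapping class group of $F$ has the following description \cite{m}, in the sign convention of \cite{en}. The $F$-bundle over a twice-holed disc, with monodromies $g$ and $h$ about the holes, has signature $-\tau(g,h)$. One has $\tau(g,1)=0$.

\begin{defin}[Endo and Nagami \cite{en}]
Let $c:\F\to\mathbb Z$ be the function which vanishes on the generators and satisfies $c(vw)=c(v)+c(w)+\tau(\overline v,\overline w)$. Let $s(w)$ be the total exponent in $w$ of the curves which separate $F$. Put $I=-c-s$. The \emph{signature} of a relator $r$ is $I(r)$.
\end{defin}

As in \cite{wand}, then, a relator on $\pg$ is evaluated in a closed surface containing $\pg$. What follows holds for every choice of that surface.

\begin{thm}\label{thm_relation}
Let $\lambda$ be a positive word in Dehn twists on a surface $\pg$ with boundary, of any genus, and let $\lambda'$ be obtained from it by an $r$-substitution. Then the associated Lefschetz fibrations over $D^2$ satisfy
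$$\sigma(X_{\pg,\lambda'})-\sigma(X_{\pg,\lambda})=I(r).$$
\end{thm}

\begin{proof}
By definition,
\begin{equation}\label{eq_recursion}
I(vw)=I(v)+I(w)-\tau(\overline v,\overline w).
\end{equation}
For positive words $v$ and $w$, the manifold $X_{F,vw}$ is the union of $X_{F,v}$, $X_{F,w}$ and a bundle over a twice-holed disc. By (A), the function $w\mapsto\sigma(X_{F,w})$ therefore also satisfies \eqref{eq_recursion}. It agrees with $I$ on single curves, and hence on all positive words.

Now $X_{F,\lambda}$ is obtained by attaching $(F-\operatorname{int}\pg)\times D^2$ to $X_{\pg,\lambda}$, along the neighborhood $\partial\pg\times D^2$ of the binding in $M=\partial X_{\pg,\lambda}$. Let $W$ be the result of making the same attachment to one end of $[0,1]\times M$. (In the model of Section \ref{sec_obd}, this is $\{u\leq\rho\leq2\}$.) Then
\begin{equation}\label{eq_split}
X_{F,\lambda}\cong X_{\pg,\lambda}\cup_M W ,
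\end{equation}
and $W$ depends on $\lambda$ only through $\overline\lambda$. By (A) we get $\sigma(X_{\pg,\lambda})=I(\lambda)-\sigma(W)$, and likewise for $\lambda'$, with the same $W$. Finally, $\overline{\lambda}_1=\overline{\lambda}_2$ and $\lambda_2=\lambda_1r$, so \eqref{eq_recursion} gives
$$I(\lambda')-I(\lambda)=I(\lambda_2)-I(\lambda_1)=I(r).$$
\end{proof}

We thus recover Wand's obstruction. As Theorem \ref{thm_main} is not restricted to Stein fillings, the curves need not be homologically non-trivial.

\begin{cor}\label{cor_obstruction}
Suppose that $\obd$ supports $(M,\xi)$, and that an $r$-substitution with $I(r)+n(r)\neq0$ can be performed on some positive factorization of $\mon$. Then $(M,\xi)$ is not planar.
\end{cor}

\begin{proof}
The two factorizations give fillings whose values of $e+\sigma$ differ by $I(r)+n(r)$.
\end{proof}

\section{Comparisons with existing proofs}\label{sec_comparisons}

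The earlier proofs of Theorem \ref{thm_main} known to us are of two kinds.

Those of the first kind begin with Wendl's theorem \cite{we}, by which every Stein filling of a planar open book $\obd$ is diffeomorphic to some $X_{\pg,\lambda}$ with $\overline\lambda=\mon$. This is a counterpart of Theorem \ref{thm_mcduff} for punctured holomorphic curves, and requires the compactness and intersection theory of such curves. Wand \cite{wand} continues with the Gervais--Luo presentation of the mapping class group, the signature of the lantern relator, and Theorem \ref{thm_relation}, which he obtains from the closed case in \cite{en} by Wall's non-additivity formula. One may instead use Miyamura's signature formula \cite{mi}, or the calculation of the intersection form by Ghiggini, Golla and Plamenevskaya \cite[Proposition 2.1]{ggp}. Sections \ref{sec_obd}--\ref{sec_applications} use none of these results.

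\begin{obs}
A reader who grants Wendl's theorem can also dispense with these calculations. Take $F=S^2$ in \eqref{eq_split}. Every vanishing cycle bounds a disc in $F$, so $X_{F,\lambda}$ is a blowup of $S^2\times D^2$. By (A), $(e+\sigma)(X_{\pg,\lambda})=2-(e+\sigma)(W)$ for every positive factorization $\lambda$ of $\mon$. Lisi and Wendl \cite{lw} use a decomposition of this type to bound $e$ and $\sigma$.
\end{obs}

Proofs of the second kind use a cap and the classification of ruled surfaces, and are the closest to ours. They include that of Li, Mak and Yasui \cite{lmy}, and the deduction from Etnyre's theorem \cite{et} that $b_2^+(X)=b_2^0(X)=0$ (noted in \cite{ggp} for rational homology spheres). The use of the spheres $S$ and $S'$ is already in \cite{et}, and the passage to weak fillings by adding a large multiple of a fixed form is taken from \cite{el}.

Our saving over these proofs lies in the cap. In \cite{el} and \cite{et}, the contact form is put in a normal form near the binding, and model symplectic 2-handles are built and attached there. The new boundary is shown to be a symplectic fibration, with Hamiltonian holonomy. It is then embedded as the graph of a Hamiltonian, so that a final piece can be glued on. The alternative cap of Gay and Stipsicz \cite{gs} also relies on model handles. Lemma \ref{lem_cap} gives the same smooth manifold as \cite{et}, but needs none of these steps, since one form is defined on the whole cap from the outset.

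The ingredients of that lemma have precedents. Besides \cite{th} and \cite{tw}, the description of an open book by a defining function on the page is familiar (compare \cite{gi2}). Lisi, Van Horn-Morris and Wendl \cite{lvw} use a Thurston-type form on a collar of an open book to construct their spine removal cobordisms, and Lemma \ref{lem_cap} may be viewed as carrying such a form across the entire cap.

\begin{obs}
Some rigidity theorem such as McDuff's is to be expected in any proof, because Theorem \ref{thm_main} implies the theorem of Eliashberg and Gromov that Stein fillable contact structures are tight. Indeed, suppose that $X$ were a Stein filling of an overtwisted manifold. The 3-chain relation gives two Stein fillings $X_1,X_2$ of one contact manifold whose values of $e+\sigma$ differ by $4$ \cite{wand}. The boundary connected sums $X\natural X_1$ and $X\natural X_2$ would then fill the same overtwisted manifold, again with different values. But overtwisted contact structures are planar \cite{et}.
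\end{obs}

\begin{thebibliography}{99}

\bibitem{el}
Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004), 277--293.

\bibitem{en}
H. Endo and S. Nagami, \emph{Signature of relations in mapping class groups and non-holomorphic Lefschetz fibrations}, Trans. Amer. Math. Soc. 357 (2005), 3179--3199.

\bibitem{et}
J. B. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. 2004, no. 79, 4255--4267.

\bibitem{gs}
D. T. Gay and A. I. Stipsicz, \emph{On symplectic caps}, in Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012. arXiv:0908.3774

\bibitem{ggp}
P. Ghiggini, M. Golla and O. Plamenevskaya, \emph{Surface singularities and planar contact structures}, Ann. Inst. Fourier 70 (2020). arXiv:1708.04108

\bibitem{gi}
E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the International Congress of Mathematicians (Beijing 2002), Vol. II, 405--414.

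\bibitem{gi2}
E. Giroux, \emph{Ideal Liouville domains, a cool gadget}, J. Symplectic Geom. 18 (2020). arXiv:1708.08855

\bibitem{lmy}
T.-J. Li, C. Y. Mak and K. Yasui, \emph{Calabi--Yau caps, uniruled caps and symplectic fillings}, Proc. Lond. Math. Soc. 114 (2017). arXiv:1412.3208

\bibitem{lvw}
S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I: Geometric constructions}. arXiv:1810.12017

\bibitem{lw}
S. Lisi and C. Wendl, \emph{Spine removal surgery and the geography of symplectic fillings}, Michigan Math. J. 70 (2021). arXiv:1902.01326

\bibitem{mc}
D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712; erratum, 5 (1992), 987--988.

\bibitem{m}
W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973), 239--264.

\bibitem{mi}
A. Miyamura, \emph{A note on signature of Lefschetz fibrations with planar fiber}. arXiv:1708.00737

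\bibitem{nw}
K. Niederkr\"uger and C. Wendl, \emph{Weak symplectic fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011). arXiv:1003.3923

\bibitem{oz}
B. Ozbagci, \emph{Signatures of Lefschetz fibrations}, Pacific J. Math. 202 (2002), 99--118.

\bibitem{th}
W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem{tw}
W. P. Thurston and H. E. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{wand}
A. Wand, \emph{Mapping class group relations, Stein fillings, and planar open book decompositions}, J. Topol. 5 (2012), 1--14. arXiv:1006.2550

\bibitem{we}
C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010), 337--384.

\bibitem{we_book}
C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

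\bibitem{we_lectures}
C. Wendl, \emph{Lectures on contact 3-manifolds, holomorphic curves and intersection theory}, Cambridge Tracts in Math. 220, Cambridge University Press, 2020.

\end{thebibliography}
\end{document}
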